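# Exact weak-disorder multifractal spectrum of the surface local density of states in topological insulators with nonmagnetic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complete multifractal spectrum of the local density of states (LDOS) for a single two-dimensional Dirac fermion in a weak random scalar potential. For disorder variance $\Delta$, the known two-loop result is a parabola. We show that all loop orders contribute equally to the moments $q\sim1/\Delta$ that control the singularity spectrum, and we sum them in closed form. The resulting curve is universal and strongly asymmetric, and it does not approach the parabola as $\Delta\to0$. Positive moments terminate at a value of $q$ about 4.7 times smaller than the parabola predicts, and the anomalous exponent of the highest LDOS peaks is about 2.6 times larger. We prove that this spectrum describes a single sample at the Dirac point whenever the size $L$ and resolution $a$ satisfy $1\ll\ln(L/a)\ll\Delta^{-1/5}$, with $a$ comparable to the disorder correlation length.

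## I. Introduction

The surface of a three-dimensional $\mathbb Z_2$ topological insulator such as Bi$_2$Se$_3$ carries a single Dirac cone, whose LDOS can be mapped by tunneling microscopy. Foster [1], building on Ref. [2], showed that the multifractality of such a map distinguishes magnetic from nonmagnetic impurities. Magnetic disorder contributes at first order in the impurity density. A time-reversal invariant potential contributes only at two loops:

$$\tau(q)\simeq2(q-1)-\theta\,q(q-1),\qquad\theta=\frac{3\Delta^2}{8\pi^2}.\tag{1.1}$$

The same two-loop coefficient governs the Weyl semimetal–metal transition near two dimensions. It was rederived in that setting in Ref. [3] and applied in Refs. [4,5]. We know of no published calculation beyond two loops.

In a single sample, $\tau(q)$ becomes linear beyond a termination point [6,7]. Equation (1.1) places this at $|q|=\sqrt{2/\theta}\propto1/\Delta$, provided that higher orders are negligible there. Reference [1] states this proviso explicitly. We find that it fails however weak the disorder is, because the $j$-loop term grows as $(q\Delta)^j$. The two-loop result therefore fixes only the curvature of the singularity spectrum at its maximum.

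In this paper we obtain the whole spectrum. Time-reversal symmetry removes the term linear in the potential from the Dirac-point LDOS. The leading fluctuation is then a scale-invariant *quadratic* form in a Gaussian field, and we diagonalize it exactly. Holding $q\Delta$ fixed is analogous to the large-charge limit of Ref. [8]. The link between termination and extreme values is that of Refs. [6,7], although here the logarithm of the LDOS is not Gaussian.

The paper is organized as follows. Section II fixes definitions. Section III gives the model, the results, the calculation of the spectrum, and the consequences for the loop expansion. Section IV discusses the limits of validity. The proof is completed in three appendices: Appendix A bounds the higher Born terms, Appendix B treats the cutoffs, and Appendix C passes to a single sample.

## II. Multifractal LDOS measures

We divide an $L\times L$ field of view into boxes of edge $a$ with centers $\mathbf r_n$, and write $\ell=\ln(L/a)$. Let $\mu_n$ be the fraction of the integrated LDOS that lies in box $n$. For one realization of the disorder, define

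$$\sum_n\mu_n^q=\left(\frac aL\right)^{\tau(q)},\qquad\mu_n=\left(\frac aL\right)^{\alpha_n}.\tag{2.1}$$

The singularity spectrum $f(\alpha)$ counts boxes: about $(L/a)^{f(\alpha)}$ of them have $\alpha_n$ near $\alpha$. A clean surface has $\tau=2(q-1)$ and $\alpha_n=2$.

The natural variables for nonmagnetic disorder turn out to be

$$\lambda=\frac{q\Delta}{\pi},\qquad s=\frac{\pi}{\Delta}(2-\alpha).\tag{2.2}$$

Positive $s$ corresponds to LDOS peaks. Below, angle brackets denote disorder averages and a bar denotes complex conjugation.

## III. Weak disorder multifractality

### A. Model

With $\hbar=v_F=1$, the surface Hamiltonian is

$$H=-i\boldsymbol\sigma\cdot\nabla+V,\qquad V=\sqrt\Delta\,v,\qquad v=\chi\,(u_b*\xi).\tag{3.1}$$

Here $\xi$ is Gaussian white noise of unit strength on the plane. The profile $u_b(\mathbf r)=b^{-2}u(\mathbf r/b)$ sets the correlation length $b\le a$. The function $u$ is smooth and nonnegative, has unit integral, and is supported in the unit disc. The factor $\chi$ restricts the disorder to a disc $D$ of radius $L$, concentric with the field of view. Our $\Delta$ is the $\Delta_V$ of Ref. [1]. We write $\Lambda=\ln(L/b)\ge\ell$.

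The clean LDOS is $\nu_0(\varepsilon)=|\varepsilon|/2\pi$. We study the map at the Dirac point,

$$\rho(\mathbf r)=\lim_{\varepsilon\to0}\nu(\varepsilon,\mathbf r)/\nu_0(\varepsilon).$$

### B. Results

For $-\tfrac32<\lambda<\tfrac12$, define

$$\boxed{\begin{aligned}F(\lambda)={}&\frac52-\lambda-\frac12\sqrt{1-2\lambda}-\sqrt{4-2\lambda}\\&+\sum_{m=2}^\infty\left[2m-\sqrt{4m^2-\left(\sqrt{m^2-1+2\lambda}-\sqrt{m^2-1}\right)^2}\,\right].\end{aligned}}\tag{3.2}$$

The summand decays as $m^{-3}$. The function $F$ is strictly convex, $F(0)=F'(0)=0$, and $F'$ diverges at both ends of the interval. Its Legendre transform is

$$I(s)=\lambda s-F(\lambda),\qquad s=F'(\lambda).$$

The equation $\lambda F'-F=2$ has one negative root $\lambda_-$ and one positive root $\lambda_+$. We set $s_\pm=F'(\lambda_\pm)$.

**Theorem.** Let $\ell\to\infty$ and $\Delta\to0$ in any way such that $\Delta\Lambda^6/\ell\to0$. The following limits hold in probability, for every profile $u$.

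(i) For each real $\lambda$, with $q=\pi\lambda/\Delta$,

$$2(q-1)-\tau(q)\ \longrightarrow\ \Phi(\lambda)=\begin{cases}\lambda s_--2,&\lambda<\lambda_-,\\F(\lambda),&\lambda_-\le\lambda\le\lambda_+,\\\lambda s_+-2,&\lambda>\lambda_+.\end{cases}\tag{3.3}$$

(ii) Let $s_n=\pi(2-\alpha_n)/\Delta$. For $s_-<s<s_+$, the number of boxes with $|s_n-s|<\delta$ is $(L/a)^{f+o(1)}$, where $\delta\to0$ is taken last and

$$f=2-I(s).\tag{3.4}$$

(iii) The extreme values satisfy $\max_ns_n\to s_+$ and $\min_ns_n\to s_-$.

For fixed $a/b$, the hypothesis reads $\Delta\ln^5(L/a)\to0$. It therefore allows samples that are exponentially large in a power of $1/\Delta$.

The Taylor series of Eq. (3.2) begins

$$F(\lambda)=\sum_{j\ge2}c_j\lambda^j=\frac38\lambda^2+\frac14\lambda^3+\frac{27+12\zeta(3)}{128}\lambda^4+\cdots.\tag{3.5}$$

The first term reproduces the coefficient $\theta$ in Eq. (1.1). Keeping only this term gives the parabolic approximation. The table compares it with the values that follow from Eq. (3.2).

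| | $\lambda_-$ | $\lambda_+$ | $s_-$ | $s_+$ |
|---|---|---|---|---|
| Two-loop parabola | $-2.31$ | $2.31$ | $-1.73$ | $1.73$ |
| All orders | $-1.46$ | $0.495$ | $-1.82$ | $4.51$ |

The singularity spectrum is thus supported on

$$2-4.51\,\frac\Delta\pi\ \lesssim\ \alpha\ \lesssim\ 2+1.82\,\frac\Delta\pi.\tag{3.6}$$

The failure of the parabola can be seen without evaluating the sum. Since $F\ge0$ and $\lambda_+<1/2$, we have $s_+=[2+F(\lambda_+)]/\lambda_+>4$, whereas the parabola gives $\sqrt3$.

The width in Eq. (3.6) is of order $\Delta$, compared with $\sqrt\Delta$ for the magnetic spectra of Refs. [1,2]. The distinction drawn in Ref. [1] therefore survives. The nonmagnetic spectrum also has a different shape, with a long and nearly straight flank on the side of high LDOS.

### C. Calculation of the spectrum

#### 1. The LDOS as a quadratic form

We represent points by complex numbers $x,y,z,w$, with $\partial=\partial/\partial z$. A zero-energy spinor $(P,-iQ)$ obeys

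$$2\bar\partial P=-VQ,\qquad2\partial Q=VP.\tag{3.7}$$

Take the solution with $(P,Q)\to(1,0)$ at infinity. Its Kramers partner is $(-\bar Q,\bar P)$. The two spinors are orthogonal and have equal length at every point.

As $\varepsilon\to0$, the Lippmann–Schwinger operator on $D$ converges in norm to its zero-energy form. Each scattering state therefore tends to a normalized combination of these two spinors, and

$$\rho=|P|^2+|Q|^2.\tag{3.8}$$

This requires the zero-energy integral equation to be uniquely solvable, which is shown in Appendix A.

The function $P$ is even in $V$ and $Q$ is odd, so $\rho$ has no linear term. Placing the observation point at the origin, iteration gives

$$Q_1=-\frac1{2\pi}\int\frac{V(x)}{\bar x}\,d^2x,\qquad P_2=\frac1{4\pi^2}\iint\frac{V(x)V(y)}{x(\bar x-\bar y)}\,d^2x\,d^2y.$$

The quadratic part of $\rho$ is $|Q_1|^2+2\,\mathrm{Re}\,P_2$. We symmetrize its kernel using

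$$\mathrm{Re}\left[\frac1{x\bar y}+\frac1{x(\bar x-\bar y)}+\frac1{y(\bar y-\bar x)}\right]=\frac{2\sin^2\varphi}{|x-y|^2},$$

where $\varphi$ is the angle between $x$ and $y$ as seen from the observation point $\mathbf r$. The result is

$$\rho(\mathbf r)=1+\frac\Delta\pi X(\mathbf r)+O(\Delta^2\Lambda^6),\tag{3.9}$$

$$X(\mathbf r)=\tfrac12(v,W_{\mathbf r}v),\qquad W_{\mathbf r}(x,y)=\frac{\sin^2\varphi}{\pi|x-y|^2}.\tag{3.10}$$

Appendix A proves that the error bound holds uniformly in $\mathbf r$, with probability tending to one.

#### 2. Diagonalization

Map the plane to a cylinder by $x=e^{t+i\varphi}$, multiplying functions by $e^t$ to preserve their norm. Then $W_0$ becomes convolution with

$$\widetilde W(t,\varphi)=\frac{\sin^2\varphi}{2\pi(\cosh t-\cos\varphi)}.$$

Using $(\cosh t-\cos\varphi)^{-1}=\sum_me^{im\varphi-|mt|}/\sinh|t|$, its angular harmonics are

$$\widetilde W_0=e^{-|t|},\qquad\widetilde W_{\pm1}=\tfrac12e^{-2|t|},\qquad\widetilde W_{\pm m}=\tfrac12\left[e^{-(m+1)|t|}-e^{-(m-1)|t|}\right]\quad(m\ge2).$$

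A Fourier transform in $t$ gives the spectrum of $W_0$:

$$h_m(k)=\frac{2(k^2-\beta_m)}{(k^2+\beta_m)^2+4k^2},\qquad\beta_m=m^2-1.\tag{3.11}$$

We have $h_0=2/(k^2+1)$ and $h_{\pm1}=2/(k^2+4)$. For $|m|\ge2$, $|h_m|\le2/(k^2+\beta_m)$. All values therefore lie in $[-\tfrac23,2]$.

The maximum $h_0(0)=2$ belongs to a Coulomb-like potential $V\propto1/r$. The minimum $h_{\pm2}(0)=-\tfrac23$ belongs to $V\propto\cos2\varphi/r$. These two modes produce the branch points of $F$ at $\lambda=\tfrac12$ and $\lambda=-\tfrac32$.

#### 3. Gaussian average

Let $X_n$ be the average of $X$ over box $n$, and put $Y_n=X_n-\langle X_n\rangle$. The exponential moments of $Y_n$ are Gaussian determinants. Appendix B shows that, uniformly in $n$,

$$\frac1\ell\ln\langle e^{\lambda Y_n}\rangle\to F(\lambda)=\sum_{m\in\mathbb Z}\int\frac{dk}{2\pi}\,g\big(\lambda h_m(k)\big),\tag{3.12}$$

where $g(\kappa)=-\tfrac12[\ln(1-\kappa)+\kappa]$. Strict convexity of $F$ follows from this form.

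The integrals are elementary. For quartics that are positive at real $k\ne0$, factorization gives

$$\int\frac{dk}{2\pi}\ln\frac{k^4+p_1k^2+p_0}{k^4+p_1'k^2+p_0'}=\sqrt{p_1+2\sqrt{p_0}}-\sqrt{p_1'+2\sqrt{p_0'}}.$$

For $1-\lambda h_m$, the numerator has $p_1=2\beta_m+4-2\lambda$ and $p_0=\beta_m(\beta_m+2\lambda)$. The denominator is the same expression at $\lambda=0$. The integral $\int h_m\,dk/2\pi$ equals $1$ for $m=0$, $\tfrac12$ for $m=\pm1$, and zero otherwise. Summing over $m$ yields Eq. (3.2).

To obtain Eq. (3.5), expand the summand of Eq. (3.2):

$$\frac{\lambda^2}{4m\beta_m}-\frac{\lambda^3}{4m\beta_m^2}+\lambda^4\left(\frac5{16m\beta_m^3}+\frac1{64m^3\beta_m^2}\right)+\cdots.$$

By partial fractions, the sums over $m\ge2$ of $1/(m\beta_m)$, $1/(m\beta_m^2)$, $1/(m\beta_m^3)$ and $1/(m^3\beta_m^2)$ are $\tfrac14$, $\tfrac1{16}$, $\tfrac14\zeta(3)-\tfrac9{32}$ and $\zeta(3)-\tfrac{19}{16}$, respectively.

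### D. Renormalization effects

The same function organizes the loop expansion at fixed $q$. The statements in this subsection are meant order by order in $\Delta$.

Set $b=a$ and let $\rho_n$ be the box average of $\rho$. The scaling dimension $x_q$ of the $q$th moment is defined by identifying $q-x_q$ with the coefficient of the single logarithm $\ell$ in $\ln\langle\rho_n^q\rangle$.

Because $\ln\rho_n$ starts at second order in $V$, its $j$th cumulant starts at order $\Delta^j$. The $\Delta^j$ term of $\ln\langle\rho_n^q\rangle$ is therefore a polynomial of degree $j$ in $q$. Its top coefficient is the $j$th cumulant of $X_n/\pi$, divided by $j!$. Appendix B evaluates these cumulants and gives $\langle X\rangle=\Lambda/2+O(1)$. Hence

$$x_q=q-\frac{q\Delta}{2\pi}-\sum_{j\ge2}\left(\frac\Delta\pi\right)^j\left[c_jq^j+\text{lower powers of }q\right].\tag{3.13}$$

The one-loop term and $c_2$ agree with the diagrammatic results of Refs. [1,3], which provides an independent check.

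The lower powers in Eq. (3.13) depend on the renormalization scheme. A change of regulator reparametrizes $\Delta$, and it multiplies the moment by $\exp[\sum_j\Delta^jz_j(q)]$. The same counting gives $\deg z_j\le j$. The coupling runs as [2]

$$\frac{d\Delta}{d\ln L}=\frac{\Delta^2}{\pi}+\cdots,\tag{3.14}$$

so $z_j$ first changes $x_q$ at order $\Delta^{j+1}$, by a nonzero multiple of $z_j(q)$.

Such redefinitions leave every $c_j$ unchanged, and they can remove all lower powers recursively. Within this class of schemes, the one-loop term and $F$ thus contain all the invariant information in the loop expansion. In a suitable scheme, $x_q=q-q\Delta/2\pi-F(q\Delta/\pi)$ to all orders.

## IV. Limits of validity

The theorem concerns a typical sample at the Dirac point. It makes no claim about ensemble averages $\langle\rho^q\rangle$ at $q\sim1/\Delta$. Those can be dominated by exponentially rare resonances, of the kind studied in three dimensions in Ref. [9].

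Equation (3.14) reaches strong coupling at $\Lambda\simeq\pi/\Delta$. We expect the theorem to hold whenever $\Delta\Lambda\ll1$, but we have proved it only in the smaller window stated.

When $\Delta\Lambda$ is of order one and the running coupling is still weak, integrating the local exponent suggests $\nu_{\max}/\nu_{\rm typ}\sim[\Delta(L)/\Delta(a)]^{s_+}$. This last relation is a conjecture.

## Appendix A: Control of the Born series

We prove Eq. (3.9), together with the bound $|X|\le C\Lambda^3$. Both hold with probability $1-O(e^{-\Lambda})$ when $\Lambda$ is large and $\Delta\Lambda^3$ is small. We use units $L=1$, so that $b=e^{-\Lambda}$. Constants $C$ depend only on $u$.

The strategy is to express the quantities that are even in $V$ through those that are odd. The odd ones have zero mean and can be controlled by Gaussian concentration.

### 1. Deterministic bounds

Let $\mathcal Cf(z)=\pi^{-1}\int f(x)(z-x)^{-1}d^2x$, and let $\bar{\mathcal C}$ have the conjugate kernel. The Beurling transform is

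$$\mathcal Bf(z)=\partial\,\mathcal Cf(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(x)}{(z-x)^2}\,d^2x.$$

In addition to $(P,Q)$, we use the solution $(B,A)(z,w)$ of Eq. (3.7) with a pole at $w\in D$:

$$\begin{aligned}P&=1-\tfrac12\mathcal C(VQ),&Q&=\tfrac12\bar{\mathcal C}(VP),\\B&=\frac1{z-w}-\tfrac12\mathcal C(VA),\quad&A&=\tfrac12\bar{\mathcal C}(VB).\end{aligned}\tag{A1}$$

The pair $(B,A)$ and its Kramers partner form the zero-energy Green function. Since $A/2\pi$ is a diagonal entry, $A(z,w)=\overline{A(w,z)}$.

Put $Q_1=\tfrac12\bar{\mathcal C}V$ and

$$N=\sup_{z,w\in D}\max\big\{b|V(z)|,\ |Q_1(z)|,\ |Q(z)|,\ |z-w||A(z,w)|\big\}.$$

We set $N=\infty$ if Eq. (A1) is not uniquely solvable. Outside $D$ the functions $Q_1$, $Q$ and $A$ are antiholomorphic and vanish at infinity. The maximum principle gives $|Q_1|,|Q|\le N/|z|$ and $|A|\le N/|z-w|$ there.

Suppose that $N\le\eta_0=c_0/\sqrt\Lambda$, where $c_0$ is a small constant. Equation (A1) first gives the crude bounds $|P|\le C/b$ and $|z-w||B|\le C/b$. Inserting them back shows that $Q$ is Hölder-$\tfrac12$ with constant $CN/b^2$. It also shows that $A(\cdot,w)$ is Hölder-$\tfrac12$ with constant $CN/(b^2\sqrt d)$ on the disc of radius $d/2$ about $z$, where $d=|z-w|$.

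Any two solutions of Eq. (3.7) satisfy

$$\bar\partial(PP')+\partial(QQ')=0.$$

This is the conservation law behind the Weierstrass representation of surfaces [10]. Integrating it and using Liouville's theorem, we obtain

$$P^2=1-\mathcal B(Q^2),\qquad P(z)B(z,w)=\frac{P(w)}{z-w}-\mathcal B(QA).\tag{A2}$$

Splitting the principal value at radii $b^4d$ and $d/2$ gives

$$|\mathcal Bf(z)|\le C\Lambda\sup|f|+Cb^2\sqrt d\,[f]+\int_{|x-z|>d/2}\frac{|f(x)|}{|x-z|^2}\,d^2x.\tag{A3}$$

The supremum and the Hölder-$\tfrac12$ constant $[f]$ are taken over $|x-z|<d/2$.

With $d=1$, Eq. (A3) gives $|\mathcal B(Q^2)|\le CN^2\Lambda$ everywhere. With $d=|z-w|$, it gives $|\mathcal B(QA)|\le CN^2\Lambda/d$. The sign of $P$ is fixed by continuity from infinity, so

$$|P-1|+|(z-w)B-1|\le CN^2\Lambda\qquad(z,w\in D).\tag{A4}$$

### 2. Concentration

We use two standard facts about functions $\mathcal O$ of white noise [11]. If a real $\mathcal O$ is $\Gamma$-Lipschitz, then

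$$\mathrm{Prob}\big(|\mathcal O-\langle\mathcal O\rangle|>t\big)\le2e^{-t^2/2\Gamma^2}.$$

Also, for $p\ge2$, the $L^p$ norms over the disorder satisfy

$$\|\mathcal O-\langle\mathcal O\rangle\|_p\le C\sqrt p\,\big\|\,|\nabla_\xi\mathcal O|\,\big\|_p.\tag{A5}$$

Varying Eq. (A1) gives

$$\begin{aligned}2\pi\frac{\delta Q(z)}{\delta V(x)}&=\overline{B(z,x)}\,P(x)-A(z,x)Q(x),\\2\pi\frac{\delta A(z,w)}{\delta V(x)}&=\overline{B(z,x)}\,B(x,w)-A(z,x)A(x,w).\end{aligned}\tag{A6}$$

By Eq. (A4), these are bounded by $C/|z-x|$ and $C/(|z-x||x-w|)$. Furthermore,

$$\frac{|z-w|}{|z-x||x-w|}\le\frac1{|z-x|}+\frac1{|x-w|},\qquad\int\Big(u_b*\frac{\chi}{|z-\cdot|}\Big)^2d^2x\le C\Lambda.$$

Hence each of $bV$, $Q_1$, $Q$ and $|z-w|A$ has $\xi$-gradient at most $\Gamma=C\sqrt{\Delta\Lambda}$ wherever $N\le\eta_0$.

Equation (A4) also bounds the Green function, and with it the inverse of the integral operator in Eq. (A1). Solvability therefore cannot be lost while $N\le\eta_0$. It follows that $N_0=\min(N,\eta_0)$ is continuous in $V$ and $\Gamma$-Lipschitz on the whole noise space.

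Let $\vartheta$ equal $1$ for $N\le\eta_0/2$, vanish for $N\ge\eta_0$, and be linear in $N$ between. Multiplied by $\vartheta$, each of the four functions above is $3\Gamma$-Lipschitz. Each is also odd in $\xi$, and so has zero mean.

Set $\eta=C_1\sqrt\Delta\,\Lambda$, with $C_1$ a large constant. For small $\Delta\Lambda^3$ we have $5\eta\le\eta_0$. The usual bound on the maximum of a smooth Gaussian field gives $b\sup|V|\le\eta$, except with probability $e^{-\Lambda}$.

By Eq. (A1) and the symmetry of $A$, the other three functions are Hölder-$\tfrac14$ in $z$ and $w$ with constant $CN/b^2$. Their values on a net of $e^{C\Lambda}$ points therefore determine their suprema to within $N/2$. Concentration and a union bound now give

$$\mathrm{Prob}(\eta<N\le\eta_0/2)\le2e^{-\Lambda}.\tag{A7}$$

Moreover, $N_0$ lies within $\eta/2$ of its mean, except with probability $2e^{-\Lambda}$.

Both statements remain true with $V$ replaced by $tV$, for $0\le t\le1$. The mean of $N_0$ is continuous in $t$ and vanishes at $t=0$. It can never equal $2\eta$, since that would contradict Eq. (A7). Therefore $\langle N_0\rangle<2\eta$. Consequently $N\le3\eta$ with probability $1-O(e^{-\Lambda})$, and $\|N_0\|_{2\Lambda}\le C\eta$.

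### 3. The remainder

The difference $R=Q-Q_1$ is odd in $\xi$. By Eqs. (A4) and (A6), its gradient is at most $C\Gamma\Lambda N^2$. We also have $|R|\le2N$, and $\nabla_\xi\vartheta$ is supported where $N^2\Lambda\ge c_0^2/4$. Together these give

$$|\nabla_\xi(R\vartheta)|\le C\Gamma\Lambda N_0^2.$$

Equation (A5) with $p=\Lambda$ then yields $\|R\vartheta\|_\Lambda\le C\eta^3\Lambda$.

Since $R=\tfrac12\bar{\mathcal C}[V(P-1)]$, its Hölder-$\tfrac12$ constant is at most $CN^3\Lambda/b$. Markov's inequality on a net of spacing $b^2$ gives $\sup|R|\le C\eta^3\Lambda$, with probability $1-O(e^{-\Lambda})$.

Applying Eq. (A3) to $Q^2-Q_1^2=R(Q+Q_1)$ and using Eq. (A2), we find

$$\rho=|1-\mathcal B(Q^2)|+|Q|^2=1+|Q_1|^2-\mathrm{Re}\,\mathcal B(Q_1^2)+O(\eta^4\Lambda^2).$$

Because $P_2=-\tfrac12\mathcal B(Q_1^2)$, the quadratic term is $\Delta X/\pi$. Its modulus is at most $C\eta^2\Lambda$. Substituting $\eta=C_1\sqrt\Delta\,\Lambda$ completes the proof.

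## Appendix B: Cutoffs and the Gaussian determinant

In this appendix and the next, $\|\cdot\|$ applied to a kernel is the Hilbert–Schmidt norm. For a symmetric kernel $K$, let $Y[K]$ be the centered form $\tfrac12{:}(\xi,K\xi){:}$. If the spectrum of $K$ lies below $1$, then

$$\ln\langle e^{Y[K]}\rangle=\mathrm{tr}\,g(K).$$

Differentiating along the segment from $K'$ to $K$ and using $|g'(\kappa)|\le C|\kappa|$ gives

$$|\mathrm{tr}\,g(K)-\mathrm{tr}\,g(K')|\le C\,\|K-K'\|\,\big(\|K\|+\|K'\|\big).\tag{B1}$$

Here $C$ depends only on a compact subinterval of $(-\infty,1)$ that contains both spectra.

### 1. An annulus

Since $|x-y|\ge\max(|x|,|y|)\,|\sin\varphi|$, we have

$$0\le W_0\le\frac1{\pi\max(|x|,|y|)^2},\qquad0\le\widetilde W\le\frac{e^{-|t|}}\pi.\tag{B2}$$

Let $\Pi$ project onto an annulus of logarithmic width $T$ centered at the origin. Equation (B2) gives $\|\Pi W_0\Pi\|^2=O(T)$ and $\|(1-\Pi)W_0\Pi\|=O(1)$. Translation invariance on the cylinder gives $\mathrm{tr}\,\Pi g(\lambda W_0)\Pi=TF(\lambda)$.

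We now use the argument of Laptev and Safarov [12]. Let $e$ be a unit eigenvector of $\Pi W_0\Pi$ in the range of $\Pi$, with eigenvalue $\kappa$. Taylor's theorem gives

$$\big|(e,g(\lambda W_0)e)-g(\lambda\kappa)\big|\le C\,\big(e,(W_0-\kappa)^2e\big)=C\,\big|(1-\Pi)W_0e\big|^2.$$

Summing over an eigenbasis, we obtain

$$\mathrm{tr}\,g(\lambda\Pi W_0\Pi)=TF(\lambda)+O(1).\tag{B3}$$

### 2. A box

We have $Y_n=Y[K_n]$ with $K_n=S^\dagger W^{(n)}S$. Here $S\xi=\chi(u_b*\xi)$, and $W^{(n)}$ is the average of $W_{\mathbf r}$ over the box. The operator $S$ is a contraction and each $W_{\mathbf r}$ is a translate of $W_0$. The spectrum of $K_n$ therefore stays in $[-\tfrac23,2]$.

Put $\mathbf r_n=0$, and let $\Pi$ project onto $a<|x|<L$. We claim that, uniformly in $n$ and $b\le a$,

$$\|K_n-\Pi W_0\Pi\|^2=o(\ell).\tag{B4}$$

To see this, regard the kernels as functions on $\mathbb R^4$, cut into shells $e^ja\le\max(|x|,|y|)<e^{j+1}a$. By homogeneity and Eq. (B2), $W_0$ has the same finite norm on every shell. There are three regions.

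- Below radius $L/8$, $K_n$ is an average of translates of $W_0$ by vectors of length $O(a)$. After shell $j$ is rescaled to unit size, these displacements are $O(e^{-j})$. Translations are continuous in $L^2$, so the norm of $K_n-W_0$ on shell $j$ tends to zero as $j$ grows.
- Beyond radius $L/8$ only a bounded number of shells contribute, each with bounded norm.
- At radii of order $a$ or less, integrating Eq. (B2) over the box gives $W^{(n)}\le Ca^{-2}[1+\ln_+(a/|x-y|)]$. This has bounded norm there.

Finally, the part of $W_0$ with exactly one argument inside radius $a$ has norm $O(1)$. Summing over the $O(\ell)$ shells proves Eq. (B4).

Equations (B1), (B3) and (B4) imply Eq. (3.12). The functions $\ell^{-1}\mathrm{tr}\,g(\lambda K_n)$ are analytic and uniformly bounded near $\lambda=0$. Their Taylor coefficients therefore converge too, as used in Eq. (3.13).

### 3. Mean and normalization

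For a separation $y$ with $|y|\le2b$,

$$W_0(x,x-y)=\frac{\sin^2\angle(x,y)}{\pi|x-y|^2}.$$

Its integral over $x$ in the disordered region is $\ln(L/|y|)+O(1)$. Averaging over $y$ with the covariance of $u_b*\xi$ gives $\langle X(\mathbf r)\rangle=\Lambda/2+O(1)$, uniformly over the field of view.

The average of $X$ over the whole field of view has bounded variance, by the bound on $W^{(n)}$ with $a=L$. Combining these facts with Appendix A and the hypothesis $\Delta\Lambda^6=o(\ell)$, we find

$$\ln\mu_n=-2\ell+\frac\Delta\pi\big[Y_n+o(\ell)\big].\tag{B5}$$

This holds uniformly in $n$, with probability tending to one. In particular, $s_n=Y_n/\ell+o(1)$.

## Appendix C: The spectrum of a single sample

### 1. Upper bounds

By Eq. (3.12) and Markov's inequality, for $\lambda_-\le\lambda\le\lambda_+$,

$$\sum_ne^{\lambda Y_n}\le e^{\ell[2+F(\lambda)+o(1)]}\tag{C1}$$

with probability tending to one. Taking $s=F'(\lambda)$ gives the upper bound on the number of boxes in part (ii). Taking $\lambda=\lambda_\pm$ shows that every $Y_n/\ell$ lies in $[s_--o(1),s_++o(1)]$.

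For $\lambda$ beyond $\lambda_\pm$, we use

$$\sum_ne^{\lambda Y_n}\le\Big(\sum_ne^{\lambda_\pm Y_n}\Big)^{\lambda/\lambda_\pm}.$$

Since $2+F(\lambda_\pm)=\lambda_\pm s_\pm$, the sum is at most $e^{\ell[2+\Phi(\lambda)+o(1)]}$ for every real $\lambda$.

### 2. Lower bounds

We adapt Kistler's multiscale second-moment method [13]. Fix $\lambda\in(\lambda_-,\lambda_+)$ and $s=F'(\lambda)$, so that $I=I(s)<2$. Fix also a large integer $J$ and a small $\gamma>0$. Put $T=\ell/J$ and $R_j=Le^{-jT}$.

Let $Y_{n,j}=Y[\Pi W_{\mathbf r_n}\Pi]$, where $\Pi$ projects onto the annulus $R_j<|x-\mathbf r_n|<R_{j-1}$. Variables that belong to disjoint annuli are exactly independent.

Let $p$ be the probability that $|Y_{n,j}-sT|<\gamma T$. Equation (B3) implies that $Y_{n,j}/T$ concentrates at $s$ under the measure weighted by $e^{\lambda Y_{n,j}}$. The Gärtner–Ellis argument [14] then gives $p\ge e^{-T[I+o(1)]}$, so $pe^{2T}\to\infty$.

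Let $E_n$ be the event that this condition holds for all $4\le j\le J$. Let $Z$ count the boxes for which $E_n$ occurs. Then

$$\langle Z\rangle=e^{2\ell}p^{J-3}\ge e^{\ell[2-I-o(1)]}.$$

Consider two boxes $n,n'$ whose centers are a distance $d$ apart. If $d>2R_3$, their events are independent.

Suppose instead that $2R_{j+1}<d\le2R_j$, with $3\le j<J$. The annuli of $n'$ with index at least $j+2$ lie in a disc that meets only annuli $j$ and $j+1$ of $n$. Dropping the conditions on those two annuli, and on the outer annuli of $n'$, gives

$$\mathrm{Prob}(E_n\cap E_{n'})\le p^{J-5}p^{J-j-1}=p^{2(J-3)}p^{-j}.$$

For $d\le2R_J$, the last expression with $j=J$ is a trivial bound. The fraction of pairs with $d\le2R_j$ is $O(e^{-2jT})$. Therefore

$$\frac{\mathrm{Var}\,Z}{\langle Z\rangle^2}\le C\sum_{j=3}^J\big(pe^{2T}\big)^{-j}\to0.\tag{C2}$$

It remains to return to $Y_n$. Write $Y_n=Y'+Y''$, with $Y'=\sum_{j=4}^JY_{n,j}$. By Eqs. (B2) and (B4), the kernel of $Y''$ has squared norm at most $C\ell/J+o(\ell)$. Its operator norm is at most $4$.

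For a small $\kappa>0$ that depends only on $\lambda$, Eqs. (B1) and (B3) give

$$\ln\langle e^{\lambda Y'\pm\kappa Y''}\rangle\le(J-3)TF(\lambda)+\frac{C\ell}{\sqrt J}+o(\ell).$$

On $E_n$ we have $\lambda Y'\ge(J-3)T(\lambda s-|\lambda|\gamma)$. The exponential Markov inequality then yields

$$\frac{\mathrm{Prob}\big(E_n,\ |Y''|>\delta\ell\big)}{\mathrm{Prob}(E_n)}\le\exp\Big\{\ell\Big[|\lambda|\gamma+\frac C{\sqrt J}-\kappa\delta+o(1)\Big]\Big\}.$$

Given $\delta>0$, choose $\gamma$ small and $J$ large enough that the bracket is negative and $\gamma+3|s|/J<\delta$. By Eq. (C2) and Markov's inequality, at least $e^{\ell[2-I-o(1)]}$ boxes then satisfy $|Y_n/\ell-s|<2\delta$, with probability tending to one.

Together with Eq. (B5), this proves part (ii). Letting $s\to s_\pm$ proves part (iii). Finally, for every real $\lambda$, these boxes give

$$\frac1\ell\ln\sum_ne^{\lambda Y_n}\ge\sup_{s_-<s<s_+}\big[\lambda s+2-I(s)\big]-o(1)=2+\Phi(\lambda)-o(1).$$

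This matches the upper bound. Substituting Eq. (B5) into Eq. (2.1) proves part (i).

## References

[1] M. S. Foster, Phys. Rev. B **85**, 085122 (2012); arXiv:1111.6639.

[2] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar, and G. Grinstein, Phys. Rev. B **50**, 7526 (1994).

[3] S. V. Syzranov, V. Gurarie, and L. Radzihovsky, Ann. Phys. **373**, 694 (2016); arXiv:1604.07947.

[4] T. Louvet, D. Carpentier, and A. A. Fedorenko, Phys. Rev. B **94**, 220201(R) (2016); arXiv:1605.02009.

[5] E. Brillaux, D. Carpentier, and A. A. Fedorenko, Phys. Rev. B **100**, 134204 (2019); arXiv:1905.01182.

[6] C. Chamon, C. Mudry, and X.-G. Wen, Phys. Rev. Lett. **77**, 4194 (1996).

[7] H. E. Castillo, C. Chamon, E. Fradkin, P. M. Goldbart, and C. Mudry, Phys. Rev. B **56**, 10668 (1997).

[8] G. Badel, G. Cuomo, A. Monin, and R. Rattazzi, J. High Energy Phys. **11** (2019) 110; arXiv:1909.01269.

[9] R. Nandkishore, D. A. Huse, and S. L. Sondhi, Phys. Rev. B **89**, 245110 (2014).

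[10] B. G. Konopelchenko, Stud. Appl. Math. **96**, 9 (1996); I. A. Taimanov, arXiv:math/0512543.

[11] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics Vol. 1206 (Springer, 1986); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[12] A. Laptev and Yu. Safarov, J. Funct. Anal. **138**, 544 (1996).

[13] N. Kistler, arXiv:1412.0958.

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 2.3.
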